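\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\Vr}{\mathrm{Vr}}
\newcommand{\Rn}{\mathrm{Rn}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Frac}{Frac}

\title{The optimal degree bound in the Positivstellensatz\\
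for algebraically closed valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coste, Lombardi and Roy proved that when a system of equations, inequations and
valuation conditions has no solution in an algebraically closed valued field, an
algebraic identity accounts for it. We determine the degree that this identity
requires. For polynomials in $n$ variables of degrees $d_1\ge d_2\ge\cdots$, it
is at most $d_1\cdots d_{n+1}$, whatever the number of conditions and the valued
field, and this value is attained for every sequence of at least two degrees.
For the generalized Positivstellens\"atze we obtain bounds that are optimal up
to an absolute constant. The proof combines Perron's theorem with a retraction
obtained from big Cohen--Macaulay algebras.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

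We want to know how large the identities in the Positivstellensatz for valued
fields have to be. Let $(K,A)$ be a valued field and $I_A$ the maximal ideal of
$A$. Following Coste, Lombardi and Roy \cite{CLR}, we consider five kinds of
conditions on a polynomial $f\in K[x]=K[x_1,\dots,x_n]$:
\[
f=0,\qquad f\ne0,\qquad \Vr(f),\qquad \Rn(f),\qquad \Un(f).
\]
The last three ask that the value of $f$ lie in the valuation ring, in its
maximal ideal, and in its group of units. The main theorem of \cite{CLR}
attaches to every finite incompatible system an identity
\[
m(u+j)+i=0.
\]
Here $m$ is a product of polynomials required to be nonzero, $u$ is a product of
polynomials required to be units, and $i$ lies in the ideal of the equations.
The element $j$ lies in the $A$-algebra generated by the polynomials subject to
$\Vr$, $\Rn$ or $\Un$, and more precisely in its ideal generated by $I_A$ and
the polynomials subject to $\Rn$. Once expanded, the identity is a linear
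relation between products of the given polynomials and the variables. We call
these products its \emph{terms}. No bound on their degrees is given in
\cite{CLR}. We prove the following.

\medskip\noindent
\textbf{Theorem (Positivstellensatz with optimal degree)}
{\it Let $(K,A)$ be a valued field and $(K',A')$ an algebraically closed valued
extension with $A'\ne K'$. Consider $s\ge1$ conditions on polynomials of
$K[x_1,\dots,x_n]$ of degrees at most $d_1\ge\dots\ge d_s\ge1$, and put $d_a=1$
for $a>s$.

The system has no solution in $K'^n$ if and only if there is an identity
$m(u+j)+i=0$ in which every term has degree at most
\[
d_1d_2\cdots d_{n+1}
\]
and has at most $d_1\cdots d_n$ factors. For every $(K,A)$, every $n\ge1$, every
$s\ge2$ and all $d_1,\dots,d_s$, the degree bound is the best possible.}
\medskip

For polynomials of degree $d$ the bound is $d^{n+1}$. There is no restriction on
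the characteristics or on the rank of the valuation. The hypothesis $A'\neq K'$
is needed even without bounds, as the system $x\ne0$, $\Rn(x)$ shows. To our
knowledge, no explicit bound was known for general systems. Bounds were known in
special cases, above all for Hilbert's Nullstellensatz; we compare with them in
Section~\ref{sec-related}.

The idea of the proof is as follows. A generic projection has finitely many
points in its generic fibre. Each of them violates one of the conditions, and we
record this violation by a linear polynomial vanishing at the point. The product
of these linear polynomials has the shape of the desired identity, and Perron's
theorem controls its degree. Its coefficients, however, lie in a finite
extension of the base of the projection. We bring them back to the base by a
linear retraction that respects two prime ideals, one for the conditions $\ne0$
and one for the conditions $\Un$. This costs nothing in degree.

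The use of Perron's theorem and of generic projections comes from Jelonek's
proof of the effective Nullstellensatz \cite{Jel}. The retraction rests on
theorems of Hochster--Huneke \cite{HH92} and Andr\'e \cite{And}. Unlike
\cite{CLR}, we work in classical mathematics.

\section{Certificates of bounded degree}

Let $0\ne\pi\in I_A$ and $c=(1+x+x^2)/\pi$. The conditions $x^2=0$ and $\Vr(c)$
are incompatible, and the identity
\[
\bigl(1+(-2\pi c+\pi^2c^2)\bigr)-(1+x)^2x^2=0
\]
shows it. Its terms have degree at most $4=2\cdot2$. One cannot do better,
because $1$ and $c$ are linearly independent modulo $x^2$.

\subsection{Systems and certificates}

The variables $x_1,\dots,x_n$, with $n\ge1$, are given positive integer degrees
$\omega_1,\dots,\omega_n$. Values other than $1$ will be needed only in
Section~\ref{sec-general}.

It is convenient to list the variables along with the polynomials that carry a
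condition. A \emph{system} is thus a list $f_1,\dots,f_r\in K[x]$, with
$r\ge n+1$, and a partition
\[
\{1,\dots,r\}=E_{=0}\sqcup E_{\ne0}\sqcup E_{\Vr}\sqcup E_{\Rn}\sqcup E_{\Un}
\sqcup E_x .
\]
The $f_a$ with $a\in E_x$ are the $n$ variables and carry no condition. We fix
positive integers $d_a\ge\deg f_a$, number the list so that
$d_1\ge\dots\ge d_r$, and put
\[
B=\Bigl\lfloor\frac{d_1\cdots d_{n+1}}{\omega_1\cdots\omega_n}\Bigr\rfloor,
\qquad w_a=\max(d_a,d_{n+1}).
\]
For $\gamma\in\mathbb N^r$ we write $f^\gamma=\prod f_a^{\gamma_a}$,
$|\gamma|=\sum\gamma_a$ and $w(\gamma)=\sum w_a\gamma_a$. We say that $\gamma$
\emph{meets} a set of indices if its support does.

\begin{definition}
A \emph{certificate} is an identity in $K[x]$
\begin{equation}\label{eq-cert}
f^\alpha\Bigl(f^\beta+\sum_\gamma a_\gamma f^\gamma\Bigr)
+\sum_\eta b_\eta f^\eta=0
\end{equation}
in which
\begin{itemize}
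\item $\alpha$ is supported in $E_{\ne0}$, $\beta$ in $E_{\Un}$, each $\gamma$
in $E_{\Vr}\cup E_{\Rn}\cup E_{\Un}$, and each $\eta$ meets $E_{=0}$;
\item $b_\eta\in K$, $a_\gamma\in A$, and $a_\gamma\in I_A$ unless $\gamma$
meets $E_{\Rn}$.
\end{itemize}
Its \emph{terms} are the products $f^{\alpha+\beta}$, $f^{\alpha+\gamma}$,
$f^\eta$ that occur. Its \emph{degree} is the largest of their degrees, and its
\emph{weight} is the largest value of $w$ on their exponents.
\end{definition}

These are the identities $m(u+j)+i=0$ of \cite{CLR}, up to a unit of $A$. A
certificate of weight at most $B$ has degree at most $B$, and each of its terms
has at most $B/d_{n+1}$ factors.

A system is \emph{incompatible} if it has no solution in any valued field
extension of $(K,A)$. A system with a certificate is incompatible, since at a
solution $m$ would be nonzero, $u+j$ a unit and $i$ zero.

We shall use two classical facts about the theory of algebraically closed fields
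with a nontrivial valuation \cite{Rob,Wei}. It eliminates quantifiers in the
language of rings with a divisibility predicate, and it becomes complete when
the characteristics of the field and of the residue field are fixed. By the
first fact, a system is incompatible as soon as it has no solution in one such
extension of $(K,A)$.

\subsection{Obstructions and two reductions}

A \emph{pair} will mean a pair $(\alpha,\beta)$ supported as in
\eqref{eq-cert}, with $w(\alpha+\beta)\le B$. There are finitely many pairs.

\begin{definition}
An \emph{obstruction} for the pair $(\alpha,\beta)$ is a $K$-linear form
$\lambda$ on $K[x]$ such that
\[
\lambda(f^{\alpha+\beta})=1,\qquad \lambda(f^\eta)=0,\qquad
\lambda(f^{\alpha+\gamma})\in A,\qquad
\lambda(f^{\alpha+\gamma})\in I_A\ \text{ if $\gamma$ meets }E_{\Rn},
\]
for all $\eta$ and $\gamma$ of the kind allowed in \eqref{eq-cert} with
$w(\eta)\le B$ and $w(\alpha+\gamma)\le B$.
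\end{definition}

\begin{proposition}\label{prop-alt}
A system has no certificate of weight at most $B$ if and only if every pair has
an obstruction.
\end{proposition}

\begin{proof}
Applying an obstruction to \eqref{eq-cert} would give $0\in1+I_A$.

Conversely, assume that there is no certificate of weight at most $B$, and fix a
pair. Let $\eta$ and $\gamma$ range as in the definition. Let $M$ be the
$A$-submodule of $K[x]/\sum Kf^\eta$ generated by the $f^{\alpha+\gamma}$, one
of which is $f^{\alpha+\beta}$. Being finitely generated and torsion-free, $M$
is free, and a basis of $M$ is linearly independent over $K$. In $M/I_AM$, the
class of $f^{\alpha+\beta}$ is outside the span of the $f^{\alpha+\gamma}$ with
$\gamma$ meeting $E_{\Rn}$, for otherwise we would have a certificate. Take a
linear form on $M/I_AM$ that vanishes on this span and not on
$f^{\alpha+\beta}$. Lift it to a map $M\to A$, divide by its value at
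$f^{\alpha+\beta}$, which is a unit, and extend it $K$-linearly.
\end{proof}

\begin{lemma}\label{lem-red}
Assume that a system has no certificate of weight at most $B$.

a) It has none over any valued field extension of $(K,A)$.

b) If $K$ is algebraically closed and $A\ne K$, there is a nonzero $\rho\in I_A$
such that the system obtained by replacing each condition $\Rn(f_a)$ by
$\Vr(f_a/\rho)$ has none either.
\end{lemma}

\begin{proof}
Choose an obstruction for each pair. They remain obstructions after extension of
scalars, which gives a). For b), the finitely many values
$\lambda(f^{\alpha+\gamma})$ with $\gamma$ meeting $E_{\Rn}$ are all multiples
of one nonzero element of $I_A$. Write this element as $\rho^B$. Since
$|\gamma|\le B$, the same linear forms are obstructions for the new system.
\end{proof}

\section{Perron's theorem and compatible retractions}

\subsection{The weight of a characteristic polynomial}

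We need Perron's theorem \cite{Per} for the characteristic polynomial. This form
is known (see \cite{Plo}); we include a proof since our variables have arbitrary
degrees.

\begin{lemma}\label{lem-perron}
Let $F$ be a field and let $z_1,\dots,z_n,y\in F[x]$ have degrees at most
$d_1,\dots,d_{n+1}$. Assume that $F[x]$ is finite over $F[z]$. Give the
indeterminates $Z_1,\dots,Z_n,X$ the weights $d_1,\dots,d_{n+1}$, and identify
$F(z)$ with $F(Z)$. Then the characteristic polynomial $\chi$ of $y$ in
$F(x)/F(z)$ lies in $F[Z,X]$ and has weight at most $B$.
\end{lemma}

\begin{proof}
The minimal polynomial $\psi$ of $y$ lies in $F[Z,X]$ and generates the ideal of
relations between $z$ and $y$. We have $\chi=\psi^\kappa$ with
$\kappa=[F(x):F(z,y)]$. Let $\mu$ be the weight of $\psi$, and $H(l)$ the number
of monomials in $Z,X$ of weight at most $l$. Choose a basis of $F(x)$ over
$F(z,y)$ made of polynomials, say of degree at most $l_0$. Multiplying it by
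polynomials in $z,y$ gives
\[
\kappa\bigl(H(l)-H(l-\mu)\bigr)\le\dim F[x]_{\le l+l_0}.
\]
Sum over $0\le l\le L$, divide by $L^{n+1}/(n+1)!$ and let $L$ tend to infinity.
The result is $\kappa\mu/(d_1\cdots d_{n+1})\le1/(\omega_1\cdots\omega_n)$.
\end{proof}

\subsection{A retraction that respects two primes}

An algebra $C$ over a noetherian local ring with maximal ideal $\mathfrak m$ is
\emph{big Cohen--Macaulay} if $C\ne\mathfrak mC$ and every system of parameters
is a regular sequence on $C$. Over a regular local ring, such an algebra is
faithfully flat \cite{HH95}. We rely on the following result.

\begin{theorem}[Hochster--Huneke, Andr\'e]\label{th-cm}
Let $T_0\to T_1\to T_2$ be surjections of complete noetherian local domains
whose residue field is algebraically closed of positive characteristic. Assume
that $T_0$ and $T_1$ have the same characteristic. Then there are big
Cohen--Macaulay $T_i$-algebras $C_i$ and homomorphisms $C_0\to C_1\to C_2$
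compatible with the given surjections.
\end{theorem}

In positive characteristic one takes the absolute integral closures \cite{HH92}.
In mixed characteristic, see \cite[Section 4.1]{And}, where the algebra over the
source of a surjection may be prescribed, so that chains of quotients are
covered.

For a single prime of height one, the next proposition is a form of
Ranganathan's strong direct summand conjecture \cite{Ran}. That conjecture is
tied to the vanishing conjecture for maps of $\Tor$, which is deduced from big
Cohen--Macaulay algebras in \cite{HH95,HM}. We use these algebras in the same
spirit.

\begin{proposition}\label{prop-retr}
Let $S\subset T$ be a finite extension of noetherian domains, and $\fn$ a
maximal ideal of $S$ whose residue field $k$ is algebraically closed of positive
characteristic. Let $0=\fp_0\subset\fp_1\subset\fp_2$ be primes of $T$, and put
$\fq_i=\fp_i\cap S$. Assume that $\fq_2\subset\fn$, that the three rings
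$S/\fq_i$ are regular, and that $S/\fq_1$ has the same characteristic as $S$.
Then there is an $S$-linear map $\sigma:T\to S$ with
\[
\sigma(1)\notin\fn,\qquad \sigma(\fp_1)\subset\fq_1,\qquad
\sigma(\fp_2)\subset\fq_2 .
\]
\end{proposition}

\begin{proof}
Let $\hat S$ be the completion of $S$ at $\fn$. The rings
$S_i=\hat S/\fq_i\hat S$ are complete regular local rings. By going up, $\fp_2$
is contained in a maximal ideal of $T$ above $\fn$. The completion $\hat T$ of
$T$ at this ideal is a direct factor of $T\otimes_S\hat S$. Choose successively
primes $\fr_2\supset\fr_1\supset\fr_0$ of $\hat T$ with $\fr_i$ minimal over
$\fp_i\hat T$, and put $T_i=\hat T/\fr_i$.

Since $T/\fp_i$ embeds in a finite free $S/\fq_i$-module, $\hat T/\fp_i\hat T$
is torsion-free over $S_i$. A minimal prime consists of zero divisors, so
$S_i\to T_i$ is injective. It is also finite. The algebra $C_i$ given by
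Theorem~\ref{th-cm} is therefore big Cohen--Macaulay over $S_i$, hence
faithfully flat over $S_i$.

Put $S_3=k$ and $C_3=C_2/\fn C_2\ne0$. Choose a linear form $\sigma_3:C_3\to k$
with $\sigma_3(1)=1$. For $i=2,1,0$ we lift the composite
$C_i\to C_{i+1}\to S_{i+1}$ to an $S_i$-linear map $\sigma_i:C_i\to S_i$. To see
that this is possible, let $J$ be the kernel of $S_i\to S_{i+1}$ and let
${}^\vee$ denote the Matlis dual over $S_i$. As $S_i$ is complete,
$J=J^{\vee\vee}$, and flatness gives
\[
\Ext^1_{S_i}(C_i,J)=\Tor_1^{S_i}(C_i,J^\vee)^\vee=0 .
\]
The composite $\hat\sigma:T\otimes_S\hat S\to T_0\to C_0\to\hat S$ sends $1$ to
a unit and $\fp_i$ into $\fq_i\hat S$.

Finally, let $H$ be the kernel of
$\Hom_S(T,S)\to\bigoplus_{i=1,2}\Hom_S(\fp_i,S/\fq_i)$. Its formation commutes
with the flat extension $S\to\hat S$, so $\hat\sigma\in H\otimes_S\hat S$. Hence
some element of $H$ sends $1$ outside $\fn$.
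\end{proof}

\section{The Positivstellensatz with optimal degree}

\subsection{Reduction to discrete valuations}

\begin{theorem}\label{th-main}
Over any valued field, an incompatible system has a certificate of weight at
most $B$.
\end{theorem}

Taking $\omega_i=1$, and $d_a=1$ for the variables, we get the two upper bounds
stated in the introduction. We deduce Theorem~\ref{th-main} from the following
special case, which is proved in Section~\ref{sec-core}.

\begin{proposition}\label{prop-dvr}
Theorem~\ref{th-main} holds when $E_{\Rn}=\emptyset$ and $A$ is a discrete
valuation ring whose residue field is algebraically closed of positive
characteristic.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Fix $n$, the $\omega_i$, the $d_a$ and a partition with $E_{\Rn}=\emptyset$.
Consider the assertion that every system with these data has a solution or a
certificate of weight at most $B$. It is a first order sentence about valued
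fields.

Let $p$ be a prime, and let $K_0$ be $\overline{\mathbb F}_p((t))$ or the
fraction field of the Witt vectors of $\overline{\mathbb F}_p$. A system over
the algebraic closure $\overline{K_0}$ is defined over a finite extension of
$K_0$, to which Proposition~\ref{prop-dvr} applies. So the sentence holds in
$\overline{K_0}$. It then holds in a nonprincipal ultraproduct of these fields
over all $p$, which has residue characteristic zero. By completeness, it holds
in every algebraically closed field with a nontrivial valuation.

Now suppose that an incompatible system over $(K,A)$ has no certificate of
weight at most $B$. By Lemma~\ref{lem-red}~a) we may assume that $K$ is
algebraically closed and $A\ne K$. Lemma~\ref{lem-red}~b) gives a system with
$E_{\Rn}=\emptyset$ and no certificate of weight at most $B$. It has no solution
either, since $\Vr(f_a/\rho)$ implies $\Rn(f_a)$. This contradicts the sentence
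above.
\end{proof}

\subsection{Construction of the identity}\label{sec-core}

In this subsection the system is incompatible and satisfies the hypotheses of
Proposition~\ref{prop-dvr}. Let $\pi$ be a uniformizer of $A$ and $k$ the
residue field. Take an indeterminate $\eps$ and put
\[
F=K(\eps),\qquad \fv=\eps K[\eps]_{(\eps)},\qquad V=A+\fv .
\]
Then $V$ is a valuation ring of $F$ whose nonzero primes are
$\fv=\sqrt{\eps V}$ and $\pi V$. We have $V/\fv=A$ and $V/\pi V=k$. Given a
nonzero $\delta\in A$, define
\[
g_a=\begin{cases}
f_a/\eps& (a\in E_{=0}),\\
\delta f_a& (a\in E_{\ne0}\cup E_x),\\
f_a& (a\in E_{\Vr}\cup E_{\Un}).
\end{cases}
\]
These polynomials generate the $F$-algebra $F[x]$. Let $Y_1,\dots,Y_r$ be
indeterminates of weights $w_1,\dots,w_r$.

\begin{lemma}\label{lem-rel}
For every nonzero $\delta\in A$ there are a pair $(\alpha,\beta)$, a polynomial
$P\in V[Y]$ of weight at most $B$ and a polynomial $J\in A[Y]$ such that
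\[
P(g_1,\dots,g_r)=0\qquad\text{and}\qquad
P\equiv Y^\alpha(Y^\beta+\pi J)\pmod{\fv}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop-dvr}]
Suppose that there is no certificate of weight at most $B$, and choose an
obstruction for each pair. Choose $\delta$ so that
$\delta\lambda(f^\gamma)\in A$ for each of these obstructions $\lambda$ and each
$\gamma\in\mathbb N^r$ with $w(\gamma)\le B$. Apply Lemma~\ref{lem-rel}, and let
$\lambda$ be the obstruction for the pair it provides, extended $F$-linearly to
$F[x]$.

For $w(\eta)\le B$, the value $\lambda(g^\eta)$ lies in $K$, and it is zero if
$\eta$ meets $E_{=0}$. We may therefore put $\eps=0$ in the equality
$\lambda(P(g))=0$. Writing $J=\sum J_\gamma Y^\gamma$, we get
\[
\delta^{|\alpha|}+\pi\sum_\gamma J_\gamma\,\lambda(g^{\alpha+\gamma})=0,
\]
where only exponents with $w(\alpha+\gamma)\le B$ occur. Each
$\lambda(g^{\alpha+\gamma})$ lies in $\delta^{|\alpha|}A$. Indeed, it is zero if
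$\gamma$ meets $E_{=0}$. Otherwise we use the choice of $\delta$ if $\gamma$
meets $E_{\ne0}\cup E_x$, and the definition of an obstruction if it does not.
Hence $1\in\pi A$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-rel}]
Put $e=d_{n+1}$. The index $b$ always runs from $n+1$ to $r$, and $Y'=(Y_b)$.
Thus $\deg g_b\le w_b=e$.

\medskip\noindent\emph{Step 1: a generic projection.}
Let $t$ be a new indeterminate, and put
\[
R=V[g_1,\dots,g_r]\subset F[x],\qquad R^*=V[t,tg_1,\dots,tg_r]\subset F[x][t].
\]
The ring $R^*$ is graded by the powers of $t$. Its graded pieces are finitely
generated and torsion-free over $V$, hence free. So $R^*/\pi R^*$ has the same
Hilbert function as $R^*\otimes_VF$, and has dimension $n+1$. Its
dehomogenization $R/\pi R$ has dimension at most $n$.

Choose linear forms $L_1,\dots,L_{n+1}\in A[Y]$ such that, with $z_i=L_i(g)$ for
$i\le n$ and $y=L_{n+1}(g)$:
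\begin{itemize}
\item[(N1)] $F[x]$ is finite over $F[z]$;
\item[(N2)] $R/\pi R$ is finite over $k[z]$;
\item[(N3)] $R^*/(\pi,t,tz_1,\dots,tz_n,ty)$ is finite-dimensional over $k$;
\item[(N4)] the matrix of the coefficients of $Y_1,\dots,Y_n$ in $L_1,\dots,L_n$
is invertible over $A$.
\end{itemize}
Such forms exist. By Noether normalization, (N1) holds on a dense open set of
matrices over $F$, and the other conditions hold when the reduction of the
matrix lies in a dense open set over $k$. The field $k$ is infinite, and the
lifts to $A$ of a given matrix over $k$ are Zariski dense over $F$.

The conditions depend only on the $A$-modules generated by $L_1,\dots,L_n$ and
by $L_1,\dots,L_{n+1}$. After row operations we may thus assume that
\[
L_i=Y_i+\ell_i(Y')\quad(i\le n),\qquad L_{n+1}=\ell_{n+1}(Y'),
\]
where the $\ell_i$ are linear forms over $A$. Then $\deg z_i\le d_i$ and
$\deg y\le e$. For $i\le n$ we write $Z_i$ for $L_i$, so that $V[Y]=V[Z,Y']$. By
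(N3) and Nakayama's lemma in each large degree,
\begin{equation}\label{eq-finite}
R^*\text{ is finite over }V[t,tz,ty],\quad\text{and so }
R\text{ is finite over }V[z,y].
\end{equation}

\noindent\emph{Step 2: the generic fibre.}
Regard $F(x)$ as an extension of $F(Z)$ through $Z_i\mapsto z_i$. Let $N$ be its
degree and $\Omega$ an algebraic closure of $F(Z)$. A composition series of the
artinian ring $F(x)\otimes_{F(Z)}\Omega$ gives $N$ maximal ideals, possibly with
repetitions, whose product is zero. They correspond to points
$\xi_1,\dots,\xi_N\in\Omega^n$ with $z(\xi_\nu)=Z$. The characteristic
polynomial of $h\in F[x]$ is $\prod_\nu(X-h(\xi_\nu))$. Put $y_\nu=y(\xi_\nu)$.

Extend the valuation of $V$ to $F(t,Z)$ as a Gauss valuation, and then to
$\Omega(t)$ in any way. We write it multiplicatively as $|\cdot|$. Let $W$ be
its ring, $\fP_2$ the maximal ideal of $W$, and $\fP_1=\sqrt{\eps W}$, which is
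prime. A polynomial of $F[t,Z]$ lies in $W$, $\fP_1$ or $\fP_2$ exactly when its
coefficients lie in $V$, $\fv$ or $\pi V$ respectively. We call $\nu$
\emph{bounded} if $|y_\nu|\le1$, and \emph{unbounded} otherwise.

Specialize $x$ to $\xi_\nu$, and $t$ to $1$ or to $1/y_\nu$ according as $\nu$
is bounded or not. This sends $V[t,tz,ty]$ into $W$, hence also $R^*$ by
\eqref{eq-finite}. Therefore
\begin{equation}\label{eq-ineq}
|g_a(\xi_\nu)|\le\max(1,|y_\nu|)\qquad\text{for all $a$ and $\nu$.}
\end{equation}

Choose $c\in F^\times$ such that $\Phi=c\prod_\nu(X-y_\nu)$ is a primitive
polynomial of $V[Z,X]$. We claim that the leading coefficient in $X$ of its
reduction $\bar\Phi\in k[Z][X]$ is a constant. Let $\Psi$ be a primitive scalar
multiple of the minimal polynomial of $y$. By Gauss's lemma, $\Phi$ is a power
of $\Psi$ up to a unit of $V$, and $V[z,y]\simeq V[Z,X]/(\Psi)$. By (N2) there
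is a monic $H\in V[Z][X]$ with $H(z,y)\in\pi R$. By \eqref{eq-finite} and lying
over, $H(z,y)$ belongs to every prime of $V[z,y]$ that contains $\pi$. So
$\bar\Psi$ divides a power of the monic polynomial $\bar H$, which proves the
claim.

Now write
\[
\Phi=\theta\prod_{\nu\text{ bounded}}(X-y_\nu)
\prod_{\nu\text{ unbounded}}(1-X/y_\nu),\qquad
\theta=c\prod_{\nu\text{ unbounded}}(-y_\nu).
\]
By Gauss's lemma $\theta$ is a unit of $W$, and its residue is the leading
coefficient of $\bar\Phi$. Thus
\begin{equation}\label{eq-theta}
|c|\prod_\nu\max(1,|y_\nu|)=1,\qquad
\theta\equiv\theta_0\pmod{\fP_2}\quad\text{for some }\theta_0\in A^\times .
\end{equation}

\noindent\emph{Step 3: one linear factor for each point.}
Let $\nu$ be bounded. By \eqref{eq-ineq}, all the $g_a(\xi_\nu)$ lie in $W$. In
particular the coordinates of $\xi_\nu$ lie in $\delta^{-1}W\subset W_{\fP_1}$.
The residue field of $W_{\fP_1}$, with the valuation ring $W/\fP_1$, is a valued
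extension of $(K,A)$. The image of $\xi_\nu$ over this field satisfies the
equations of the system, because $f_a(\xi_\nu)=\eps g_a(\xi_\nu)$ for
$a\in E_{=0}$. At this image, the $f_a$ with $a\in E_{\Vr}\cup E_{\Un}$ take
values in $W/\fP_1$. Since the system is incompatible, we can choose an index
$a(\nu)$ such that
\[
a(\nu)\in E_{\ne0}\ \text{ and }\ g_{a(\nu)}(\xi_\nu)\in\fP_1,
\qquad\text{or}\qquad
a(\nu)\in E_{\Un}\ \text{ and }\ g_{a(\nu)}(\xi_\nu)\in\fP_2 .
\]
Let $Y^\alpha$ be the product of the $Y_{a(\nu)}$ of the first kind, and
$Y^\beta$ the product of those of the second kind. In the ring $\Omega[Y']$,
which contains $F[Z,Y']=F[Y]$, put
\[
M_\nu=\begin{cases}Y_{a(\nu)}-g_{a(\nu)}(\xi_\nu)&(\nu\text{ bounded}),\\
\ell_{n+1}(Y')-y_\nu&(\nu\text{ unbounded}),\end{cases}
\qquad\qquad Q=c\prod_{\nu=1}^NM_\nu .
\]
For $i\le n$ we have $Y_i=Z_i-\ell_i(Y')$ and $z_i(\xi_\nu)=Z_i$. It follows
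that, in all cases,
\begin{equation}\label{eq-comb}
M_\nu\text{ is an $A$-linear combination of the }Y_b-g_b(\xi_\nu).
\end{equation}
The polynomial $Q$ lies in $W[Y']$ and has three properties:
\begin{itemize}
\item[(Q0)] the substitution $Y_b\mapsto g_b\otimes1$ sends $Q$ to zero in
$F(x)\otimes_{F(Z)}\Omega$;
\item[(Q1)] $Q$ is divisible by $Y^\alpha$ modulo $\fP_1$;
\item[(Q2)] $Q\equiv\theta_0Y^{\alpha+\beta}$ modulo $\fP_2$.
\end{itemize}
Property (Q0) holds because, by \eqref{eq-comb}, $M_\nu$ is sent into the
$\nu$-th maximal ideal. The other assertions follow from \eqref{eq-theta} and
the expression
\[
Q=\theta\prod_{\nu\text{ bounded}}M_\nu
\prod_{\nu\text{ unbounded}}\bigl(1-\ell_{n+1}(Y')/y_\nu\bigr).
\]

\noindent\emph{Step 4: the homogenized coefficients are integral.}
Put $\tilde Z_i=t^{d_i}Z_i$ and $\tilde Y_a=t^{w_a}Y_a$. Regard
$\tilde Q=t^BQ$ as a polynomial in $\tilde Y'=(\tilde Y_b)$ over $\Omega(t)$. We
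show that its coefficients are integral over $V[t,\tilde Z]$. The argument is
that of Kronecker's theorem on the coefficients of a product.

With new indeterminates $\tau_b$, consider
\[
\Theta=c\prod_\nu\Bigl(X-\sum_b\tau_b\,g_b(\xi_\nu)\Bigr).
\]
For values of the $\tau_b$ in $F$, this is $c$ times the characteristic
polynomial of an element of $F[x]$ of degree at most $e$. By
Lemma~\ref{lem-perron} and interpolation, the coefficient in $\Theta$ of each
monomial in $\tau$ is a polynomial of $F[Z,X]$ of weight at most $B$. By
\eqref{eq-ineq} and \eqref{eq-theta}, it lies in $V[Z,X]$. Hence, with
$\tilde X=t^eX$,
\[
t^B\Theta=c\,t^{B-Ne}\prod_\nu\Bigl(\tilde X-\sum_b\tau_b\,t^eg_b(\xi_\nu)\Bigr)
\]
is a polynomial in $\tilde X$ and $\tau$ with coefficients in $V[t,\tilde Z]$.

Let $|\cdot|'$ be any valuation of $\Omega(t)$ whose ring $W'$ contains
$V[t,\tilde Z]$. Gauss's lemma gives
\[
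|c\,t^{B-Ne}|'\prod_\nu\max\Bigl(1,\max_b|t^eg_b(\xi_\nu)|'\Bigr)\le1 .
\]
By \eqref{eq-comb}, the coefficients of
$\tilde Q=c\,t^{B-Ne}\prod_\nu t^eM_\nu$ lie in $W'$. As this holds for every
such $W'$, they are integral over $V[t,\tilde Z]$.

\medskip\noindent\emph{Step 5: return to the base.}
The ring $V$ is the increasing union of the regular local rings
$\Lambda=A[\eps']_{(\pi,\eps')}$, where $\eps'=\eps/\pi^l$ and $l\ge0$. Fix one
of them, large enough for the coefficients of $\tilde Q$ to be integral over
$S=\Lambda[t,\tilde Z]$. These coefficients generate a finite $S$-algebra
$T\subset W$. The primes $\fp_i=\fP_i\cap T$ lie above
\[
\fq_1=\eps'S\qquad\text{and}\qquad\fq_2=(\pi,\eps')S .
\]
Proposition~\ref{prop-retr}, with $\fn=(\pi,\eps',t,\tilde Z)$, gives a map
$\sigma:T\to S$. Apply $\sigma$ to the coefficients of $\tilde Q$. The result
$P^*$ lies in
$S[\tilde Y']=\Lambda[t,\tilde Y_1,\dots,\tilde Y_r]\subset\Lambda[t,Y]$, so
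\[
P^*=\sum_l t^lP_l(Y),\qquad P_l\in\Lambda[Y]\text{ of weight at most }l .
\]
We check that $P_B$ inherits the three properties of $Q$.

The map $\sigma$ extends to a linear form on $\Frac T$ over
$\Frac S=F(t,Z)$. By (Q0), the substitution $Y_b\mapsto g_b\otimes1$ sends
$\tilde Q$ to zero in $F(x)\otimes_{F(Z)}\Omega(t)$, hence in its subring
$F(x)\otimes_{F(Z)}\Frac T$. Applying $1\otimes\sigma$ gives
$\sum_lt^lP_l(g)=0$ in $F(x)(t)$. In particular $P_B(g)=0$.

Modulo $\fp_1$, the polynomial $\tilde Y^\alpha$ is nonzero. By (Q1) it divides
$\tilde Q$ over $\Frac(W/\fP_1)$, hence over the subfield $\Frac(T/\fp_1)$. On
this subfield, $\sigma$ induces a linear form over $\Frac(S/\fq_1)=K(t,Z)$. So
$Y^\alpha$ divides $P^*|_{\eps=0}$ in $K(t,Z)[Y']$. Each variable $Y_{a(\nu)}$
occurring in $Y^\alpha$ has degree one in $Y'$. Otherwise it would be some
$Z_i$, and $g_{a(\nu)}(\xi_\nu)=Z_i$ would be a unit of $W$. Such a variable
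thus divides no nonzero element of $K[t,Z]$. Therefore $Y^\alpha$ divides
$P^*|_{\eps=0}$ in the factorial ring $K[t,Y]$, and so it divides $P_B$ modulo
$\fv$.

Finally, the polynomial
$t^{w(\alpha+\beta)}\tilde Q-\theta_0t^B\tilde Y^{\alpha+\beta}$ of
$T[\tilde Y']$ has its coefficients in $\fp_2$, by (Q2). Apply $\sigma$, reduce
modulo $(\pi,\eps')$ and cancel $t^{w(\alpha+\beta)}$. We obtain
\[
P^*=\theta_0\,\sigma(1)\,t^BY^{\alpha+\beta}\qquad\text{in }k[t,Y].
\]
In $\Lambda[t,Y]$, the element $\sigma(1)$ is congruent modulo $t$ to a unit
$\sigma_0$ of $\Lambda$, because $\sigma(1)\notin\fn$. Comparing the
coefficients of $t^B$ gives $P_B\equiv\theta_0\sigma_0Y^{\alpha+\beta}$ modulo
$\pi V$. In particular $w(\alpha+\beta)\le B$, and
$P=P_B/(\theta_0\sigma_0)$ has the required properties.
\end{proof}

\subsection{Optimality}\label{sec-opt}

Here the variables have degree $1$. Let $2\le l\le n+1$, and let
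$e_1,\dots,e_l$ be positive integers, in any order. We adapt the classical
example of Lazard--Mora and Masser--Philippon. Put
\[
h_1=x_1^{e_1},\qquad h_i=x_i^{e_i}-x_{i-1}\quad(1<i<l),\qquad
q=x_{l-1}(1+x_{l-1})^{e_l-1}.
\]

\begin{proposition}\label{prop-opt}
The following systems are incompatible, and all their certificates have degree
at least $e_1\cdots e_l$.

a) The system $h_1=\dots=h_{l-1}=0$, $q\ne0$, together with any number of
conditions $\Vr(x_1^d)$ with $d\ge1$.

b) For $0\ne\pi\in I_A$, any system obtained by choosing, for each $i<l$, one of
the conditions
\[
h_i=0,\qquad \Rn(h_i),\qquad \Vr(h_i/\pi),\qquad \Un(1+h_i/\pi),
\]
and imposing one of $\Vr$, $\Rn$, $\Un$ on $f=(1+q)/\pi$.
\end{proposition}

\begin{proof}
Let $D=e_1\cdots e_{l-1}$. Define $\varphi:K[x]\to K[X]/(X^D)$ by
$x_i\mapsto X^{e_{i+1}\cdots e_{l-1}}$ for $i<l$ and $x_i\mapsto0$ for $i\ge l$.
Then $\varphi(h_i)=0$, and $\varphi(q)$ is nilpotent of index exactly $D$.

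a) The equations force $x_{l-1}=0$, hence $q=0$. In a certificate, $m=q^N$ for
some $N$. The element $\varphi(u+j)$ is invertible, since its constant term lies
in $1+I_A$. So $N\ge D$ and $\deg m\ge De_l$.

b) At a solution, the $h_i$ would lie in the maximal ideal. So would
$x_1,\dots,x_{l-1}$ and $q$, and $f$ would be outside the valuation ring. Now
apply $\varphi$ to a certificate. The ideal part vanishes, and each of the first
$l-1$ polynomials becomes a constant, $0$ or $1$, which satisfies its condition.
We get $H(\varphi(f))=0$ for a polynomial $H$ over $A$. Its value at $0$ (for
$\Vr$ and $\Rn$) or at $1$ (for $\Un$) lies in $1+I_A$, so $H\ne0$. The minimal
polynomial of $\varphi(f)$ has degree $D$. Hence some term contains the factor
$f$ at least $D$ times.
\end{proof}

Part a), with $l=\min(s,n+1)$ and $e_i=d_i$, completes the proof of the theorem
of the introduction. Part b) shows that the bound is also attained without
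equations or inequations, for instance with conditions $\Vr$ alone.

\subsection{Generalized Positivstellens\"atze}\label{sec-general}

Section~4.3 of \cite{CLR} gives identities expressing that a further polynomial
$p$ satisfies a condition at all solutions of a system. We define their terms
and degree as before, counting $p$ among the given polynomials. Below, $m$, $u$,
$j$, $i$, with or without indices, have the same meaning as in the introduction.
The $a_l$ belong to the $A$-algebra generated by the polynomials subject to
$\Vr$, $\Rn$ or $\Un$, and $N\ge1$ in c), d), e).

\begin{theorem}\label{th-gen}
Let $(K',A')$ be an algebraically closed extension of $(K,A)$ with $A'\ne K'$.
Let $\cS\subset K'^n$ be the set of solutions of a system. Assume that $p\in
K[x]$ and the polynomials of the system have total degree at most $d$, where
$d\ge1$. Each condition below holds everywhere on $\cS$ if and only if there is
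an identity of the stated form and degree.
\[
\begin{array}{llll}
a)&p=0:& p^Nm(u+j)+i=0,&\text{degree}\le d^{n+1};\\[2pt]
b)&p\ne0:& m(u+j)+i+bp=0\ \text{ with } b\in K[x],&\text{degree}\le d^{n+1};\\[2pt]
c)&\Vr(p):& m\bigl((u+j)p^N+\sum_{l<N}a_lp^l\bigr)+i=0,
&\text{degree}\le4d^{n+1};\\[2pt]
d)&\Rn(p):& m\bigl((u+j)p^N+\sum_{l<N}j_lp^l\bigr)+i=0,
&\text{degree}\le4d^{n+1};\\[2pt]
e)&\Un(p):& m\bigl((u+j)p^N+\sum_{0<l<N}a_lp^l+u_0+j_0\bigr)+i=0,
&\text{degree}\le6d^{n+1}.
\end{array}
\]
In none of the five cases does a bound smaller than $d^{n+1}$ hold.
\end{theorem}

\begin{proof}
The identities imply the conditions, as one sees by comparing values at a point
of $\cS$. For the converse we take all the $d_a$ equal to $d$. Then a) and b)
follow from Theorem~\ref{th-main}, after adding $p\ne0$ or $p=0$ to the system.

For c) and d), put $N=2d^n$. If $p$ is the zero polynomial, take the identity
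$p^N=0$. Otherwise add a variable $z$ of degree $d$, the equation $zp-1=0$, and
the condition $\Rn(z)$ in case c) or $\Vr(z)$ in case d). The new system is
incompatible. Its degrees are bounded by $2d,d,d,\dots$, so that
$B=2d\cdot d^{n+1}/d=2d^{n+1}$. It has a certificate whose terms have at most
$N$ factors. Substitute $1/p$ for $z$ and multiply by $p^N$. We get an identity
of the required form whose terms have at most $2N$ factors, hence degree at most
$4d^{n+1}$. Note that $\deg m\le2d^{n+1}$.

For e), write the identity just found for c) as $m_1C_1(p)+i_1=0$. Adding
$\Rn(p)$ to the system gives a certificate $m_2C_2(p)+i_2=0$ of degree at most
$d^{n+1}$. Here $C_2$ has degree at most $d^n$ in $p$, and its constant
coefficient has the form $u_0+j_0$. Then
\[
m_1m_2\bigl(pC_1(p)+C_2(p)\bigr)+pm_2i_1+m_1i_2=0
\]
has the required form, and its degree is at most $5d^{n+1}+d$.

For the lower bounds, use Section~\ref{sec-opt} with $l=n+1$ and all $e_i=d$. In
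case b), take the system of Proposition~\ref{prop-opt}~a) and the zero
polynomial for $p$. In the other cases take the system $h_1=\dots=h_n=0$, with
$p=q$ in a), c), d) and $p=1+q$ in e). Applying $\varphi$ shows that $N\ge d^n$.
\end{proof}

\begin{remark}
We have not determined the best constants in c), d) and e). In c), and therefore
in e), the constant cannot be $1$. Let $0\ne\pi\in I_A$, $n=1$, $d=5$ and
\[
f=(x^5+x)/\pi,\qquad g=x^2/\pi,\qquad p=x^5/\pi^5 .
\]
The conditions $\Un(f)$ and $\Vr(f+g)$ imply $|x|=|\pi|$, hence $\Un(p)$. An
identity of type c) and degree at most $25$ would be a relation $P(f,g,p)=0$,
where $P\in A[X,Y,T]$ has total degree at most $5$ and its leading coefficient
in $T$ is congruent to a power of $X$ modulo $I_A$.

Substitute $\pi x$ for $x$ and reduce. This gives $\bar P(x,0,x^5)=0$, which
forces $\bar P(X,0,T)=T-X^5$. So $P=bT-a$ with $a,b\in A[X,Y]$, $\deg b\le4$,
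and $x^5b(f,g)=\pi^5a(f,g)\in A[x]$. The polynomials $(x^5+x)^ix^{2j}$ with
$i+j\le4$ are monic of distinct degrees, so $b(f,g)$ is an $A$-linear
combination of them. Reducing, we find over $A/I_A$ an equality
\[
\sum_{i+j\le4}\beta_{ij}(x^5+x)^ix^{2j+5}
=(x^5+x)^5+\sum_{i\le4}\alpha_i(x^5+x)^ix^{10-2i}.
\]
The coefficients of $x^{25}$ and $x^{21}$ give $\beta_{40}=1$ and
$4\beta_{40}=5$. This is impossible in any characteristic.
\end{remark}

\subsection{Related results}\label{sec-related}

The Positivstellensatz of \cite{CLR} is close to the description of
integral-valued rational functions by Prestel and Ripoli \cite{PR}. Further
certificates of this kind were obtained by Haskell and Yaffe \cite{HY} and by
Lombardi and Mahboubi \cite{LM}. These are existence results. Applied to
\cite{CLR}, the compactness theorem yields some bound in terms of $n$, $d$ and
the number of conditions, but no formula for it.

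For equations of degree at most $d$, with $d\ge3$, and a single condition
$g\ne0$, Koll\'ar \cite{Kol88} obtained the bound $(1+\deg g)d^n$. For equations
alone he obtained $d^n$. Theorem~\ref{th-main} gives $d^{n+1}$. This is slightly
better than his bound when $\deg g=d$, but it does not recover his bounds for
equations alone or for $g$ of small degree. From Jelonek's treatment of these
questions \cite{Jel} we have taken the generic linear combinations of Step~1,
the appeal to Perron's theorem, and the multiplication of the equations by a new
variable, our $1/\eps$.

When $K$ is trivially valued and all conditions are of type $\Rn$, a certificate
is a relation with constant term $1$ between the given polynomials. This is the
setting of approximate polynomial satisfiability, introduced by Guo, Saxena and
Sinhababu \cite{GSS}. There, Perron's theorem and generic projections already
give singly exponential bounds; see also \cite{BSTW,AHPS}.

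The polynomial $\Phi$ of Step~2 is a Chow equation, that is, the equation of a
projection onto a hypersurface. It would suffice in the absence of conditions
$\ne0$ and $\Un$. With such conditions, different points of the fibre call for
different linear forms. Koll\'ar \cite{Kol99} showed that ideals of Chow
equations are multiplicative only up to integral closure, and he removed the
integral closure by the Brian\c{c}on--Skoda theorem, at the price of a factor
growing with the number of variables. Steps~4 and~5 avoid a loss of this kind.

\end{document}
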